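\documentclass{article}
\usepackage[a4paper,textwidth=15cm,textheight=21.5cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Bry}{\operatorname{Bry}}

\begin{document}
\title{A Short Proof of the Edge Estimate for\\ Four-Dimensional Steady Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
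\maketitle

\begin{abstract}
Hebbar and \v{S}e\v{s}um proved that on a noncollapsed, nonnegatively curved four-dimensional steady soliton with positive Ricci curvature and a critical point, the scalar curvature is at most a constant divided by the distance to two gradient curves. We give a short proof. It rests on one sublevel set of the function $(\Delta R+2|\Ric|^2)/R^2$. Near infinity this set is invariant under the inward gradient flow, and it meets each level set of the potential in at most two clusters. Outside it, $1/R$ grows linearly along the outward flow. We also characterize the two curves and recover the improved estimate when the scalar curvature vanishes at infinity.
\end{abstract}

\section{Introduction}

A gradient steady Ricci soliton is a Riemannian manifold $(M^n,g)$ together with a function $f$ satisfying
$$\Ric+\nabla^2f=0.$$
If $g$ is complete, pulling it back by the flow of $\nabla f$ produces an eternal solution of $\partial_tg=-2\Ric$, the \emph{canonical Ricci flow}. Such solutions serve as models for singularities of the Ricci flow.

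In dimension three, Brendle \cite{Bre13} showed that the only nonflat noncollapsed example is the rotationally symmetric soliton $\Bry^3$ of Bryant \cite{Bry05}. In dimension four there are also the noncollapsed \emph{flying wings} of Lai \cite{Lai24}. Chan--Ma--Zhang \cite{CMZ} determined the local models at infinity for a class of solitons containing these wings: they are $\sph^2\times\R^2$ and $\Bry^3\times\R$. Hebbar--\v{S}e\v{s}um \cite{HS} turned this local information into a global statement. They found two gradient curves, the \emph{edges}, and proved linear decay of the scalar curvature in the distance from them. Edges of three-dimensional wings had been studied earlier by Lai \cite{Lai25}.

Much more has been learned since. Fang \cite{Fan26a} established $O(3)$-symmetry when the curvature operator is positive. Under symmetry assumptions, curvature decay was proved by Han--Hebbar--\v{S}e\v{s}um \cite{HHS} and Xiao \cite{Xia26}. Deng \cite{Den26} obtained the sharp decay rate and classified the solitons; see also Fang \cite{Fan26b}. These results go well beyond the estimate of \cite{HS}, but they require symmetry improvement or a fine analysis of the cylindrical region. Our aim is to deduce the estimate directly from the local models, and we use no result from \cite{HS} or from these later papers.

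\subsection{Setting}

Let $(M^4,g,f)$ be a complete connected gradient steady Ricci soliton. Our hypotheses are those of \cite{HS}.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item The Ricci curvature is positive.
\item There is a point $o\in M$ with $\nabla f(o)=0$.
\item The canonical Ricci flow has $\sec\ge0$ and is $\kappa$-noncollapsed on all scales.
\item Its tangent flow at infinity is $\sph^2\times\R^2$.
\end{enumerate}
Given the others, (A4) excludes only the four-dimensional Bryant soliton \cite{CMZ}. Noncollapsing and (A4) enter our argument only through Theorem~\ref{thm:CMZ} below.

\subsection{Main Results}

The first statement is the main theorem of Hebbar and \v{S}e\v{s}um \cite[Theorem~1.4]{HS}.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A4)}. There are two distinct curves $\G_1,\G_2:[0,\infty)\to M$ issuing from $o$, which on $(0,\infty)$ are integral curves of $-\nabla f/|\nabla f|$, and a constant $C=C(M,g)$ with the following property. If $\G$ is the union of their images, then
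$$R(x)\le\frac{C}{d(x,\G)}\qquad\text{for every }x\in M\setminus\G.$$
\end{theorem}

The curves that we construct have an intrinsic description. The edges of \cite[Theorem~4.7]{HS} fit this description, so the two constructions give the same curves.

\begin{theorem}\label{thm:edges}
Assume \textup{(A1)--(A4)}. A maximal integral curve of $-\nabla f/|\nabla f|$ is one of $\G_1,\G_2$ if and only if, as $x\to\infty$ along it, $(M,R(x)g,x)$ converges to $\Bry^3\times\R$ based at the tip of $\Bry^3$.
\end{theorem}

A small variation of the proof of Theorem~\ref{thm:main} also gives \cite[Theorem~1.6]{HS}.

\begin{theorem}\label{thm:vanishing}
Assume \textup{(A1)--(A4)} and that $R(x)\to0$ as $x\to\infty$. Then $R(x)\,d(x,\G)\to0$ as $x\to\infty$, and the asymptotic cone of $(M,g)$ is a ray.
\end{theorem}

\subsection{Outline of the paper}

In Section~\ref{sec:prelim} we introduce $Q=(\Delta R+2|\Ric|^2)/R^2$, which is the derivative of $1/R$ along $-\nabla f$, and the set $T=\{Q\le\eps\}$. In Section~\ref{sec:levels} we show by triangle comparison that a distant level set of $f$ cannot contain three well-separated points of $T$. In Section~\ref{sec:stability} we show that the inward flow preserves both $T$ and separation. An intersection of nested compact sets then yields two curves that stay close to all of $T$. The estimate of Theorem~\ref{thm:main} follows in Section~\ref{sec:proof} by one integration. Sections~\ref{sec:edges} and~\ref{sec:cone} prove Theorems~\ref{thm:edges} and~\ref{thm:vanishing}, and are not needed for that estimate.

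Several ingredients come from earlier work. Integrating $1/R$ along a gradient curve, starting where the curve leaves a cap, is the method of \cite[Sections~5--6]{HS}, which draws on \cite{BCDMZ}. Lemma~\ref{lem:limit} is a unified version of \cite[Lemmas~3.1--3.2]{HS}, and the rescaled potential in its proof already appears in \cite{CMZ}. Bounding the number of caps by triangle comparison is familiar from three-dimensional $\kappa$-solutions \cite[Section~48]{KL08}. The link between the vanishing of $\partial_tR$ and steady solitons goes back to Hamilton \cite{Ham93}.

The simplification comes from defining the caps by $Q$ and following them inward. In \cite{HS}, the tips of the level sets are located by constant mean curvature foliations and a neck-cap decomposition. Cylindrical regions are then followed outward by a neck stability theorem, which uses backward uniqueness and a global monotonicity property of $\Bry^3$, and distance distortion estimates finish the proof. Theorem~\ref{thm:main} needs none of these here. Neck stability is replaced by the sign of one derivative of $Q$, read off from the leading Taylor term at the tip of $\Bry^3$. Moreover, the complement of $T$ is by definition a region where $1/R$ grows linearly, so we never need to know that it is nearly cylindrical.

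\section{Preliminaries}\label{sec:prelim}

From now on (A1)--(A4) are in force. This section fixes notation and records what we need about the two local models.

\medskip
\noindent\textbf{The gradient flow.} Put $F=f(o)-f$ and $X=\nabla F$, so that $\nabla^2F=\Ric>0$. The quantity $R+|X|^2$ is constant \cite{Ham95}, and we scale $g$ so that
$$R+|X|^2=1.$$
Then $0<R\le1$, $|X|\le1$, and $XR=-2\Ric(X,X)\le0$. Since $F$ is strictly convex, it is proper and $o$ is its only critical point. Set
$$a_0:=\min_{\{F=1\}}|X|>0.$$

Let $\vp_s$ be the flow of $X$. By an \emph{orbit} we mean a nonconstant flow line, and \emph{inward} refers to decreasing $s$. Because $XF=|X|^2$ is bounded below on each compact set $\{h\le F\le h'\}$ with $h>0$, an orbit $\gamma$ meets each level set $\Sigma_h:=\{F=h\}$, $h>0$, in exactly one point. We denote this point by $\gamma(h)$. Since $|X|$ increases along orbits, $|X|\ge a_0$ on $\{F\ge1\}$. As $s\to-\infty$ each orbit tends to $o$, at an exponential rate because $\nabla X(o)>0$. Thus an orbit, parametrized by arclength and with $o$ added, is a curve of the kind required in Theorem~\ref{thm:main}.

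By the Morse lemma and the flow, each $\Sigma_h$ is diffeomorphic to $\sph^3$. Its second fundamental form $\Ric/|X|$ is positive, so $\Sigma_h$ has $\sec\ge0$ by the Gauss equation. We write $d_h$ for its intrinsic distance.

\medskip
\noindent\textbf{The local models.} We write the Bryant soliton $\Bry^3$ as
$$g_B=dr^2+w(r)^2g_{\sph^2},\qquad \nabla^2F_B=\Ric_B>0,\qquad R_B+|\nabla F_B|^2=1,$$
where $r$ is the distance from the tip and $F_B=F_B(r)$. In particular $R_B\le1$, with equality at the tip. We use two standard facts \cite{Bry05,Bre13}: $w(r)\le C\sqrt r$, and the curvature rescalings of $\Bry^3$ at points tending to infinity converge smoothly to the round cylinder $\sph^2\times\R$.

\begin{theorem}[{Chan--Ma--Zhang \cite[Theorems~1.2 and~1.3]{CMZ}}]\label{thm:CMZ}
Under \textup{(A1), (A3)} and \textup{(A4)}, every sequence $x_k\to\infty$ has a subsequence along which $(M,R(x_k)g,x_k)$ converges, in the smooth pointed Cheeger--Gromov sense, either to the round $\sph^2\times\R^2$ or to a rescaling of $\Bry^3\times\R$.
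\end{theorem}

Noncollapsing is formulated in \cite{CMZ} in terms of entropy. As noted there, this is equivalent to $\kappa$-noncollapsing in the present setting by \cite[Theorem~1.13]{MZ21}.

\medskip
\noindent\textbf{Two scale-invariant functions.} On a Ricci flow with $R>0$, define
$$Q:=-\partial_t\Big(\frac1R\Big)=\frac{\Delta R+2|\Ric|^2}{R^2},\qquad P:=-\frac{\partial_tQ}{R}.$$
By the evolution equations for curvature, $P$, like $Q$, is a universal polynomial expression in $R^{-1}$, the curvature tensor and its covariant derivatives. So both functions depend only on the metric at the given time. They pass to smooth limits, and they are unchanged by scaling or by taking the product with a line. The canonical flow of our soliton is $g(t)=\vp_{-t}^*g$, and therefore
\begin{equation}\label{eq:QP}
Q=X\Big(\frac1R\Big)=\frac{2\Ric(X,X)}{R^2},\qquad XQ=RP.
\end{equation}
The same formulas hold on $\Bry^3$ with $\nabla F_B$ in place of $X$. On $\sph^2\times\R$ and $\sph^2\times\R^2$ we have $Q\equiv1$.

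\begin{lemma}\label{lem:Bryant}
There is $\eps\in(0,1)$ such that, on $\Bry^3$, the set $\{Q_B\le\eps\}$ lies in $\{r<1\}$ and $P_B>0$ on $\{0<Q_B\le\eps\}$. Moreover, $Q_B$ vanishes only at the tip.
\end{lemma}

\begin{proof}
By \eqref{eq:QP}, $Q_B=2F_B''(F_B')^2/R_B^2$. This is a smooth function of $r\ge0$, positive for $r>0$, and it tends to $1$ at infinity. At the tip $F_B'=0$ and $F_B''=\frac13$, so $Q_B=\frac2{27}r^2+O(r^3)$. Hence $P_B=F_B'Q_B'/R_B>0$ on some interval $0<r<r_0$ with $r_0\le1$. Any $\eps$ with $0<\eps<\inf_{r\ge r_0}Q_B$ will do.
\end{proof}

We fix this $\eps$ and define the closed set
$$T:=\{x\in M:Q(x)\le\eps\}.$$
Since $\eps<1$, only the Bryant alternative of Theorem~\ref{thm:CMZ} can occur along a divergent sequence in $T$.

\section{Caps in the level sets}\label{sec:levels}

In this section we show that a distant level set meets $T$ in at most two clusters, which are far apart at the curvature scale. We first describe the level sets near a Bryant point.

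\begin{lemma}\label{lem:limit}
Let $x_k\in\Sigma_{h_k}$ with $h_k\to\infty$, and suppose that the Bryant alternative occurs along $x_k$. Choose constant multiples $\lambda_k$ of $R(x_k)$ so that $(M,\lambda_kg,x_k)$ converges to $(\Bry^3\times\R,g_B+dz^2)$. Along a subsequence, the pointed level sets $(\Sigma_{h_k},\lambda_kg,x_k)$ converge smoothly to a graph $S=\{z=\mu F_B+c\}$, where $\mu,c$ are constants. Identifying $S$ with $\Bry^3$ by projection, its metric satisfies
\begin{equation}\label{eq:gS}
g_S=(1+\mu^2(F_B')^2)\,dr^2+w^2g_{\sph^2},\qquad g_B\le g_S\le a_0^{-2}g_B.
\end{equation}
\end{lemma}

\begin{proof}
The $\lambda_k$ are bounded, so we may assume $\sqrt{\lambda_k}\to b\ge0$. Let $g_k=\lambda_kg$ and $u_k=\sqrt{\lambda_k}\,(F-h_k)$. With respect to $g_k$,
$$u_k(x_k)=0,\qquad |\nabla u_k|^2=|X|_g^2=1-\lambda_kR_{g_k},\qquad \nabla^2u_k=\sqrt{\lambda_k}\,\Ric_{g_k}.$$
Thus a subsequence of $u_k$ converges smoothly on compact sets to a function $u$ with
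\begin{equation}\label{eq:u}
|\nabla u|^2=1-b^2R,\qquad\nabla^2u=b\Ric.
\end{equation}
The gradient of $u-bF_B$ is parallel, so it lies in the kernel of $\Ric$, which is spanned by $\partial_z$. Hence $u=bF_B+az+\text{const}$. Evaluating \eqref{eq:u} at the tip gives $a^2+b^2=1$.

We claim that $|a|\ge a_0$. This is clear if $b=0$. If $b>0$, points $y_k\in M$ converging to the tip stay at bounded $g$-distance from $x_k$. So $F(y_k)\to\infty$, and $|a|=\lim|X|(y_k)\ge a_0$.

Therefore $S=\{u=0\}$ is a graph as stated, with $\mu=-b/a$ and $1+\mu^2=a^{-2}$. This gives \eqref{eq:gS}, since $|F_B'|\le1$. As $\partial_zu\ne0$, the implicit function theorem shows that the level sets $\{u_k=0\}$ converge smoothly to $S$.
\end{proof}

In this convergence, $R/\lambda_k$ and $Q$ converge to $R_B$ and $Q_B$. We call the point $r=0$ of $S$ its \emph{pole}.

\begin{definition}
Set $D:=3/a_0$, and for $x,y\in\Sigma_h$ let
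$$\delta(x,y):=\max\{R(x),R(y)\}^{1/2}\,d_h(x,y).$$
A tuple $(x_1,\dots,x_m)$ of points of $\Sigma_h$ is \emph{separated} if each $x_i$ lies in $T$ and $\delta(x_i,x_j)\ge D$ whenever $i\ne j$.
\end{definition}

\begin{lemma}\label{lem:gap}
If $(x_k,y_k)$ are separated pairs in $\Sigma_{h_k}$ and $h_k\to\infty$, then $R(x_k)\,d_{h_k}(x_k,y_k)^2\to\infty$. In particular, for large $h$ no two points of $T\cap\Sigma_h$ satisfy $\delta=D$.
\end{lemma}

\begin{proof}
Suppose this quantity is bounded along a subsequence, and apply Lemma~\ref{lem:limit} at $x_k$. After passing to a further subsequence, $x_k$ and $y_k$ converge to points of $S$ at which $Q_B\le\eps$. Both lie in $\{r<1\}$, so their distance in $S$ is at most $2/a_0$ by \eqref{eq:gS}. Since $R_B\le1$, we get $\limsup\delta(x_k,y_k)\le2/a_0<D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
For large $h$, the level set $\Sigma_h$ contains no separated triple.
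\end{lemma}

\begin{proof}
Suppose there are separated triples in $\Sigma_{h_k}$ with $h_k\to\infty$. Join each triple by shortest paths in $\Sigma_{h_k}$, and let $x_k$ be the vertex opposite a longest side. The Euclidean comparison angle at $x_k$ is then at least $\pi/3$. Apply Lemma~\ref{lem:limit} at $x_k$, and measure lengths in $\lambda_kg$. By Lemma~\ref{lem:gap}, the lengths of the two sides through $x_k$ tend to infinity.

Fix $t>0$ and take the point at distance $t$ from $x_k$ on each of these sides. Since $\Sigma_{h_k}$ has $\sec\ge0$, Toponogov's monotonicity of comparison angles shows that these two points are at least $t$ apart. In the limit, we find two points of $S$ that are at distance $t$ from the base point and at least $t$ apart.

Let $t_0$ be the distance from the base point to the pole. The distances of our two points from the pole lie in $[t-t_0,t+t_0]$, and so both have $r\le t+t_0$. Joining them by a radial segment and an arc in a sphere $\{r=\text{const}\}$, we obtain from \eqref{eq:gS} and $w\le C\sqrt r$ that
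$$t\le2t_0+\pi C\sqrt{t+t_0}.$$
This fails for large $t$.
\end{proof}

\section{Stability of the caps}\label{sec:stability}

We now show that separated tuples persist under the inward flow, and use this to construct the two curves.

\begin{lemma}\label{lem:P}
For each $\theta\in(0,\eps]$ there is $c>0$ such that, outside a compact set, $XQ\ge cR$ wherever $\theta\le Q\le\eps$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq:QP}, there are $x_k\to\infty$ with $\theta\le Q(x_k)\le\eps$ and $\limsup P(x_k)\le0$. Theorem~\ref{thm:CMZ} then gives a point of $\Bry^3$ with $\theta\le Q_B\le\eps$ and $P_B\le0$. This contradicts Lemma~\ref{lem:Bryant}.
\end{proof}

Choose $h_0\ge1$ so that the conclusions for large $h$ in Lemmas~\ref{lem:gap} and~\ref{lem:three} hold for all $h\ge h_0$, and so that $XQ>0$ on $\{Q=\eps,\ F\ge h_0\}$. The last condition is the case $\theta=\eps$ of Lemma~\ref{lem:P}.

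\begin{lemma}\label{lem:inward}
Let $\gamma_1,\dots,\gamma_m$ be orbits and let $H\ge h_0$. If $(\gamma_1(h),\dots,\gamma_m(h))$ is separated for $h=H$, then it is separated for all $h\in[h_0,H]$.
\end{lemma}

\begin{proof}
The function $h\mapsto Q(\gamma_i(h))$ has positive derivative whenever $h\ge h_0$ and its value is $\eps$. Once it exceeds $\eps$, it therefore never returns to $\eps$. Hence $\gamma_i(h)\in T$ for all $h\in[h_0,H]$.

For $i\ne j$, the function $h\mapsto\delta(\gamma_i(h),\gamma_j(h))$ is continuous, since the flow identifies the level sets with a smooth family of metrics on $\Sigma_{h_0}$. It is at least $D$ at $h=H$, and by Lemma~\ref{lem:gap} it never equals $D$ on $[h_0,H]$. So it exceeds $D$ throughout.
\end{proof}

Let $N(h)$ be the largest size of a separated tuple in $\Sigma_h$, with $N(h)=0$ if $T\cap\Sigma_h$ is empty. For $h\ge h_0$, Lemma~\ref{lem:three} gives $N(h)\le2$, and Lemma~\ref{lem:inward} shows that $N(h)$ is nonincreasing. After increasing $h_0$, we may assume that $N(h)$ equals a constant $N\le2$ for all $h\ge h_0$.

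\begin{proposition}\label{prop:curves}
There are two distinct orbits $\gamma_1,\gamma_2$ such that, for all $h\ge h_0$ and $y\in T\cap\Sigma_h$,
\begin{equation}\label{eq:near}
\min_{i=1,2}\delta(y,\gamma_i(h))<D.
\end{equation}
If $N=2$, the pair $(\gamma_1(h),\gamma_2(h))$ is separated for all $h\ge h_0$.
\end{proposition}

\begin{proof}
Let $K_h\subset(\Sigma_{h_0})^N$ be the set of $N$-tuples whose orbits meet $\Sigma_h$ in a separated tuple. Each $K_h$ is compact and nonempty, and $K_h$ decreases with $h$ by Lemma~\ref{lem:inward}. A point of $\bigcap_hK_h$ gives $N$ orbits that meet every $\Sigma_h$, $h\ge h_0$, in a separated tuple of the largest possible size. No $y\in T\cap\Sigma_h$ can be added to this tuple, which gives \eqref{eq:near}. If $N<2$, add arbitrary orbits to make two. (We show in Section~\ref{sec:edges} that in fact $N=2$.)
\end{proof}

Let $\G_1,\G_2$ be the arclength parametrizations of $\gamma_1,\gamma_2$ starting at $o$, and let $\G$ be the union of their images.

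\section{Proof of the main result}\label{sec:proof}

It remains to carry the estimate from $T$ to its complement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z:=T\cup\{F\le h_0\}$. If $y\in T$ and $F(y)\ge h_0$, then \eqref{eq:near} gives $R(y)\,d(y,\G)\le D\sqrt{R(y)}\le D$. Since $\{F\le h_0\}$ is compact, there is $C_0$ with
$$R(y)\,d(y,\G)\le C_0\qquad\text{for all }y\in Z.$$
Given $x\in M$, let $s\ge0$ be the first time at which $y:=\vp_{-s}(x)$ lies in $Z$. This time exists because $Z$ is closed and contains a neighborhood of $o$. Between $y$ and $x$ we have $X(1/R)=Q>\eps$, so
\begin{equation}\label{eq:ODE}
\frac1{R(x)}\ge\frac1{R(y)}+\eps s.
\end{equation}
Since $|X|\le1$, we conclude that
$$d(x,\G)\le d(y,\G)+s\le\frac{C_0}{R(y)}+s\le\frac{\max\{C_0,\eps^{-1}\}}{R(x)}.\qedhere$$
\end{proof}

\section{Identification of the edges}\label{sec:edges}

In this section we prove Theorem~\ref{thm:edges}. The first step shows that no arbitrary orbit was added in Proposition~\ref{prop:curves}.

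\begin{lemma}\label{lem:two}
We have $N=2$.
\end{lemma}

\begin{proof}
Let $h_k\to\infty$, and let $p_k,q_k$ realize the intrinsic diameter $L_k$ of $\Sigma_{h_k}$. Pass to a subsequence so that the convergence in Theorem~\ref{thm:CMZ} holds along both $p_k$ and $q_k$.

Suppose the limit along $p_k$ is $\sph^2\times\R^2$. Taking $\lambda_k=R(p_k)$, we obtain a solution $u$ of \eqref{eq:u} as before. At a maximum of $u$ on an $\sph^2$-factor, \eqref{eq:u} forces $b=0$. So $u$ is an affine function on $\R^2$ with unit gradient, and the rescaled level sets converge to $\sph^2\times\R$. Thus $p_k$ lies on the central sphere of an arbitrarily long neck in $\Sigma_{h_k}\cong\sph^3$, and this sphere separates $\Sigma_{h_k}$. On the side opposite $q_k$, choose a point of the neck whose distance from the sphere exceeds the diameter of the sphere. Every path from $q_k$ to this point crosses the sphere, so the point is farther from $q_k$ than $p_k$ is. This is impossible.

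Hence Lemma~\ref{lem:limit} applies at $p_k$, and by symmetry at $q_k$. The limits are noncompact, so $R(p_k)^{-1/2}$ and $R(q_k)^{-1/2}$ are $o(L_k)$. Choose $p_k',q_k'\in\Sigma_{h_k}$ converging to the respective poles. For large $k$ they lie in $T$, their distance is $(1-o(1))L_k$, and $R(p_k')\ge R(p_k)/2$. So $\delta(p_k',q_k')\to\infty$, and the pair is eventually separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
By Theorem~\ref{thm:CMZ} and Lemma~\ref{lem:Bryant}, the stated convergence along an orbit is equivalent to $Q\to0$ along it.

By Lemma~\ref{lem:two}, $Q\le\eps$ on $\gamma_i$ beyond $\Sigma_{h_0}$. In terms of the flow time $s$, this gives $1/R\le C+\eps s$, so $\int^\infty R\,ds=\infty$. Suppose $Q\ge\theta>0$ at arbitrarily late times. From a sufficiently late such time on, Lemma~\ref{lem:P} keeps $Q$ above $\theta$ and gives $dQ/ds\ge cR$. Then $Q$ is unbounded, a contradiction. Thus $Q\to0$ along $\gamma_1$ and $\gamma_2$.

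Conversely, suppose $Q\to0$ along an orbit $\gamma\ne\gamma_1,\gamma_2$. By \eqref{eq:near}, Lemma~\ref{lem:gap} and continuity, there is a fixed $i$ with $\delta(\gamma(h),\gamma_i(h))<D$ for all large $h$. Write
$$\ell(h)=d_h(\gamma(h),\gamma_i(h))>0,\qquad R_i(h)=R(\gamma_i(h)).$$
In every limit given by Lemma~\ref{lem:limit} along $\gamma_i$, both points converge to the pole. Hence $R_i\ell^2\to0$. At the pole, $S$ is tangent to the Bryant factor, where $\Ric_B=\frac13g_B$. So for large $h$, the unit tangent $v$ of a shortest path in $\Sigma_h$ between the two points satisfies $\Ric(v,v)\ge R_i/4$.

The flow of $X/|X|^2$ maps level sets to level sets and stretches $v$ at the rate $\Ric(v,v)/|X|^2$. Therefore the locally Lipschitz function $\ell$ satisfies $(\log\ell)'\ge R_i/4$ for almost every large $h$. On the other hand, $(\log R_i)'=-QR_i/|X|^2=o(R_i)$. Thus $R_i\ell^2$ is eventually increasing, which contradicts $R_i\ell^2\to0$.
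\end{proof}

\section{Vanishing curvature and the asymptotic cone}\label{sec:cone}

For Theorem~\ref{thm:vanishing} we replace the bound $|X|\le1$ in Section~\ref{sec:proof} by Perelman's distance estimate \cite[Lemma~8.3(b)]{Per02}, as is also done in \cite{HS}. In dimension four it gives the following. If $\Ric\le3A^{-2}g$ on the balls of radius $A$ about two points, then their distance decreases under the Ricci flow at rate at most $10/A$.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Fix $\eta\in(0,\frac12)$. Below, $C_\eta$ denotes constants that depend only on $\eta$ and $(M,g)$. Choose $h_1\ge h_0$ so that $\sqrt R\le\eta/\max\{10,D\}$ within distance $10/\eta$ of $\{F\ge h_1\}$. Since $\Ric\le Rg$ and $g(-s)=\vp_s^*g$, the distance estimate with $A=10/\eta$ gives
\begin{equation}\label{eq:slow}
d(\vp_s(y),\vp_s(y'))\le d(y,y')+\eta s\qquad\text{for }y,y'\in\{F\ge h_1\},\ s\ge0.
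\end{equation}

Let $F(x)\ge h_1$, and let $y=\vp_{-s}(x)$ be the first point of the inward orbit in $T\cup\Sigma_{h_1}$. There is $y'\in\G$ on the level set of $y$ with $d(y,y')\le C_\eta+\eta/R(y)$. This follows from \eqref{eq:near} if $y\in T$, and from compactness if $y\in\Sigma_{h_1}$. Since $\vp_s(y')\in\G$ and \eqref{eq:ODE} still holds, \eqref{eq:slow} yields
$$d(x,\G)\le C_\eta+\frac{\eta}{R(y)}+\eta s\le C_\eta+\frac{\eta}{\eps R(x)}.$$
Hence $\limsup_{x\to\infty}R(x)\,d(x,\G)\le\eta/\eps$. Letting $\eta\to0$ proves the first assertion.

Now let $x,x'$ both be at a large distance $L$ from $o$, and write $x=\vp_s(y)$ and $x'=\vp_{s'}(y')$ with $y,y'\in\Sigma_{h_1}$. From $|X|\le1$ and $XF=1-R\ge1-\eta$ we get $L\le C_\eta+s$ and $(1-\eta)s\le F(x)\le L$, and likewise for $s'$. So $s$ and $s'$ lie in $[L-C_\eta,(1+2\eta)L]$. By \eqref{eq:slow},
$$d(x,x')\le d(y,y')+\eta s+|s-s'|\le C_\eta+4\eta L.$$
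The distance sphere of radius $L$ about $o$ therefore has diameter $o(L)$ in $M$, and the asymptotic cone is a ray.
\end{proof}

\end{document}
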